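# A short proof of the zero–one law for faces of P(X)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodos proved that a face of the space of probability measures on a Polish space is meager or comeager, provided it has the Baire property. His proof rests on Eifler's theorem that convex averaging of measures is an open map. We give a half-page proof that needs no open mapping theorem. Reweighting by a continuous density is a homeomorphism that preserves every face, and any two measures with the same finite support are reweightings of each other. The dichotomy for test measures of Haar-null sets follows.

## 1. Introduction

For a separable metrizable space $X$, let $C_b(X)$ be the space of bounded continuous real functions on $X$. Let $P(X)$ be the space of Borel probability measures, with the weakest topology making $\mu\mapsto\int g\,d\mu$ continuous for every $g\in C_b(X)$.

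A set $F\subseteq P(X)$ is *extreme* if, for all $\mu,\nu\in P(X)$ and $0<t<1$,
$$t\mu+(1-t)\nu\in F\quad\Longrightarrow\quad \mu,\nu\in F .$$
A *face* is a convex extreme set.

**Theorem 1.** *Let $X$ be a separable metrizable space. Every extreme set $F\subseteq P(X)$ with the Baire property is meager or comeager.*

For $X$ Polish and $F$ a face, this is the main theorem of Dodos [1, Theorem B]. It implies his dichotomy for Haar-null sets [1, Theorem A], which we derive in Section 3. For later work on that dichotomy, see [3] and the survey [5].

### The previous proof

The only earlier proof I know is the one in [1]. It has four ingredients:

1. Eifler's theorem [4] that $(\mu,\nu)\mapsto t\mu+(1-t)\nu$ is open. This is the main difficulty. Its proof in [1] uses Radon–Nikodym derivatives, approximation in $L^1$ by continuous functions, a diagonal subsequence, and a correction of total masses.
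2. An estimate for this map in the Lévy metric.
3. The fact that preimages of comeager sets under continuous open maps are comeager.
4. A passage from a comeager product set to its first factor.

### What is new

The contribution is the proof in Section 2. It replaces the averaging map on $P(X)\times P(X)$ by self-maps of $P(X)$ with explicit continuous inverses, so there is no openness theorem to prove. The metric estimate and the product space also disappear. As a by-product, neither convexity of $F$ nor completeness of $X$ is used.

The tools are classical. The reweighting we use is the exponential tilting of probability theory. Multiplication by positive densities also appears in work on generic ergodicity and turbulence by Kechris and Sofronidis [7, 10]. Our last step is the standard argument for the first topological zero–one law [6, 8.46], written out in full. The observation made here is that extremality alone puts $F$ within the scope of that argument.

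The only facts about $P(X)$ that Section 2 takes for granted are the following [9, Chapter II, Theorems 6.2 and 6.3]:

> The space $P(X)$ is second countable. The finitely supported measures are dense in it, even if their atoms must lie in a prescribed dense subset of $X$.

An independent appendix gives a direct proof of Theorem C of [1]. It plays no part in the proof of either dichotomy.

## 2. Proof of Theorem 1

For $f\in C_b(X)$, define $H_f:P(X)\to P(X)$ by
$$H_f(\mu)=\frac{e^f\mu}{\int e^f\,d\mu}.$$
For each $g\in C_b(X)$, the quantity
$$\int g\,dH_f(\mu)=\frac{\int ge^f\,d\mu}{\int e^f\,d\mu}$$
is continuous in $\mu$. So $H_f$ is continuous. Its inverse is $H_{-f}$, so it is a homeomorphism.

**Step 1: $H_f(F)=F$ for every $f$.**

Let $\mu\in F$ and $t=\frac12e^{-2\|f\|_\infty}$. Then $tH_f(\mu)\le\mu$, so $\nu=(\mu-tH_f(\mu))/(1-t)$ is a probability measure. Since
$$\mu=tH_f(\mu)+(1-t)\nu,$$
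extremality gives $H_f(\mu)\in F$. Thus $H_f(F)\subseteq F$. Applying this to $-f$ gives equality.

**Step 2: if $U,V\subseteq P(X)$ are nonempty and open, then some $H_f(U)$ meets $V$.**

Take finitely supported $\alpha\in U$ and $\beta\in V$. For small $\varepsilon>0$,
$$\mu=(1-\varepsilon)\alpha+\varepsilon\beta\in U,\qquad \nu=\varepsilon\alpha+(1-\varepsilon)\beta\in V .$$
These two measures have the same finite support $S$. Since $S$ is finite, there is $f\in C_b(X)$ with
$$f(s)=\log\frac{\nu(\{s\})}{\mu(\{s\})}\qquad(s\in S).$$
Then $e^f\mu=\nu$, so $H_f(\mu)=\nu$.

**Step 3: conclusion.**

Suppose $F$ is not meager. By the Baire property, $U\setminus F$ is meager for some nonempty open $U$. By Step 2, the open set $W=\bigcup_f H_f(U)$ is dense. By second countability, $W=\bigcup_n H_{f_n}(U)$ for some sequence $(f_n)$. By Step 1,
$$W\setminus F=\bigcup_n H_{f_n}(U\setminus F),$$
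which is meager. The complement of $W$ is nowhere dense, so $F$ is comeager. ∎

## 3. Test measures of Haar-null sets

Let $X$ be an abelian Polish group. For a universally measurable set $A\subseteq X$, put
$$T(A)=\{\mu\in P(X):\mu(x+A)=0\text{ for all }x\in X\}.$$
The members of $T(A)$ are the *test measures* of $A$, and $A$ is *Haar-null* if it has one.

**Corollary 2** ([1, Theorem A]). *If $A\subseteq X$ is analytic, then $T(A)$ is meager or comeager.*

The deduction is the same as in [1]. The fact that $T(A)$ is coanalytic is from [2], and we include the verification. It uses two textbook results:

* Analytic sets are universally measurable and have the Baire property [6, 21.10 and 21.6].
* If $Y,Z$ are Polish and $E\subseteq Y\times Z$ is analytic, then $\{(\mu,y)\in P(Z)\times Y:\mu(E_y)>0\}$ is analytic, where $E_y=\{z:(y,z)\in E\}$ [6, 29.26].

*Proof.* If $0<t<1$, a set that is null for $t\mu+(1-t)\nu$ is null for both $\mu$ and $\nu$. Hence $T(A)$ is extreme.

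The set $E=\{(x,z):z-x\in A\}$ is analytic, and $E_x=x+A$. So $P(X)\setminus T(A)$ is the projection of the analytic set $\{(\mu,x):\mu(E_x)>0\}$, and is itself analytic. Thus $T(A)$ has the Baire property, and Theorem 1 applies. ∎

## Appendix. Closed Haar-null sets with few test measures

**Theorem 3** ([1, Theorem C]). *An abelian Polish group $X$ is not locally compact if and only if it contains a closed Haar-null set $A$ with $T(A)$ meager.*

In [1], the existence of $A$ is deduced from Solecki's theorem [12] that the family of closed Haar-null sets is $\mathbf\Sigma^1_1$-hard. We construct $A$ directly. The device of separating finite sets by small translations comes from Solecki [11] and Matoušková–Zelený [8]. The locally compact case is due to Dodos [2] and is included for completeness.

*Proof.* Fix a compatible complete invariant metric $d$ on $X$. Write
$$B(Q,r)=\{x:d(x,Q)<r\},\qquad B[Q,r]=\{x:d(x,Q)\le r\},$$
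where $Q$ is a set or a point. We use the portmanteau theorem: $\mu\mapsto\mu(C)$ is upper semicontinuous for closed $C$ and lower semicontinuous for open $C$.

**The locally compact case.** Let $A$ be closed and Haar-null. Write $X$ as an increasing union of compact sets $K_n$. If $\mu_j\to\mu$ and $x_j\to x$, then
$$\limsup_j\mu_j(x_j+A)\le\mu(B[x+A,\varepsilon])\quad\text{for every }\varepsilon>0.$$
Letting $\varepsilon\to0$ shows that $(\mu,x)\mapsto\mu(x+A)$ is upper semicontinuous. By compactness, each set
$$\{\mu:\mu(x+A)\ge 1/n\text{ for some }x\in K_n\}$$
is closed. Their union is the complement of $T(A)$, so $T(A)$ is $G_\delta$.

Restricting a test measure to a small ball of positive measure, normalizing, and translating gives another test measure. Hence the closure of $T(A)$ contains every Dirac measure. Being convex, $T(A)$ is dense. A dense $G_\delta$ subset of the Polish space $P(X)$ is not meager.

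**The non-locally-compact case.** Now $X$ has no isolated points, so it contains a Cantor set. Fix an atomless probability measure $\lambda$ on that set. By compactness, $\sup_x\lambda(B[x,r])\to0$ as $r\to0$.

Let $Q_1\subseteq Q_2\subseteq\cdots$ be nonempty finite sets with dense union. Put $r_0=1$. For $k\ge1$, choose $0<r_k\le r_{k-1}/2$ so that the closed set $D_k=B[Q_k,3r_k]$ satisfies
$$\lambda(x+D_k)\le4^{-k}\qquad\text{for all }x\in X.\tag{1}$$

Fix $m\ge0$. The ball $B[0,r_m]$ is complete but not compact, so for some $\delta_m>0$ it cannot be covered by finitely many balls of radius $\delta_m$. We can therefore choose $g_{m,k}\in B[0,r_m]$, recursively in $k>m$, so that the sets $g_{m,k}+Q_k$ are at mutual distance at least $\delta_m$. Indeed, each choice only has to avoid finitely many such balls. Since $r_k\to0$,
$$\text{the family }(g_{m,k}+D_k)_{k>m}\text{ is locally finite.}\tag{2}$$

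For a sequence $s=(k_1<\dots<k_n)$ of positive integers, put $k_0=0$ and
$$x_s=\sum_{i=1}^n g_{k_{i-1},k_i},\qquad E_s=E_{(k_1,\dots,k_{n-1})}\cap(x_s+D_{k_n}),$$
starting from $E_\varnothing=X$. Define
$$A=\bigcap_{n\ge1}\ \bigcup_{|s|=n}E_s .$$

*The set $A$ is closed and Haar-null.* By (2) and induction on $n$, the family $(E_s)_{|s|=n}$ is a locally finite family of closed sets. Hence $A$ is closed. At most $2^k$ sequences end in $k$, and a sequence of length $n$ ends in some $k\ge n$. So (1) gives
$$\lambda(x+A)\le\sum_{k\ge n}2^k4^{-k}\qquad\text{for all }x\text{ and }n.$$
Thus $\lambda\in T(A)$.

*The set $T(A)$ is meager.* The sets
$$O_k=\{\mu:\mu(B(Q_k,r_k))>1-4^{-k}\}$$
are open. Each union $\bigcup_{k\ge n}O_k$ is dense, since it contains every measure supported on a finite subset of $\bigcup_kQ_k$. So comeager many $\mu$ lie in infinitely many $O_k$.

Take such a $\mu$, say $\mu\in O_{k_i}$ for $k_1<k_2<\cdots$, and put
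$$K=\bigcap_{i\ge1}B(Q_{k_i},r_{k_i}),\qquad x=\sum_{i\ge1}g_{k_{i-1},k_i}.$$
Then $\mu(K)\ge1-\sum_{k\ge1}4^{-k}=2/3$. The series for $x$ converges, and
$$d\big(x,x_{(k_1,\dots,k_n)}\big)\le\sum_{i\ge n}r_{k_i}\le2r_{k_n}.$$
Therefore $x+K\subseteq x_{(k_1,\dots,k_n)}+D_{k_n}$ for every $n$, which gives $x+K\subseteq A$. Hence $\mu(A-x)\ge2/3$, and $\mu\notin T(A)$. ∎
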